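\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Theta functions of arbitrary cones and the open Hurwitz theory of elliptic orbifolds in all genera}
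\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count branched covers of an elliptic curve or elliptic orbifold by bordered surfaces whose boundary lies on rational geodesics. For every genus and every choice of ramification and corners, we prove that the generating function is a holomorphic quantum modular form. The cones which occur do not in general satisfy the hypotheses under which indefinite theta functions have been completed. We therefore give an explicit modular transformation law for the theta series of any rational polyhedral cone, in any signature, assuming only convergence. From this law we also derive a Sturm bound for these series which, in fixed dimension and degree, is polynomial in the size of the data.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $E=\C/\Lambda$ be an elliptic curve of area $1$, let $G$ be a group of roots of unity preserving $\Lambda$, and put $X=E/G$. Thus $X$ is either $E$ or one of the orbifolds $\mathbb P^1_{2,2,2,2}$, $\mathbb P^1_{3,3,3}$, $\mathbb P^1_{2,4,4}$, $\mathbb P^1_{2,3,6}$. For closed curves in $X$, modularity is known in all genera \cite{Di,KZ,EO1,EO2,En}.

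\begin{theorem*}[Dijkgraaf, Kaneko--Zagier, Eskin--Okounkov, Engel]
The generating functions of branched covers of $X$ with fixed nontrivial ramification are quasimodular forms of mixed weight.
\end{theorem*}

For curves with boundary, attention has centered on the convex polygons which are counted in the Fukaya category. Polishchuk \cite{Po} related quadrilaterals in $E$ to indefinite theta series, and further polygons were studied in \cite{BKZ}. Cho, Hong, Kim, and Lau \cite{CHKL} computed the disc potentials of the four orbifolds. Lau and Zhou \cite{LZ} proved that three of them are modular and asked how the fourth transforms. This was answered in \cite{BRZ} and by Bringmann, Kaszian, and Rolen \cite{BKR}, who completed a theta series of signature $(1,3)$ over one particular cone with degenerate faces. These results lead to the following problem.

\begin{question*}
Do the counts of bordered curves in $X$ have modular transformation laws in every genus, for arbitrary ramification and boundary conditions?
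\end{question*}

We first define these counts. A \emph{bordered cover} consists of a compact connected oriented surface $\Sigma$, a nonempty finite set $Z\subset\Sigma$ of labelled points which meets every boundary component, and a continuous map $\Sigma\to X$. The surface carries a flat metric with geodesic boundary, except that cone points and corners are allowed at $Z$. Away from $Z$, the map lifts locally to an orientation-preserving isometry into $E$. In other words, it is a holomorphic map of orbifolds whose ramification points and corners are marked.

A point of $X$ is \emph{rational} if it comes from $\Q\Lambda$, and a geodesic is \emph{rational} if it comes from a line through two points of $\Q\Lambda$. A \emph{type} $\mathbf t$ prescribes the topology of $(\Sigma,Z)$, the angle at each marked point, a rational point as its image, and an oriented rational geodesic along which each boundary arc runs. Let $\ell(\Sigma)$ be the vector of lengths of the boundary arcs, each measured in units of the primitive vector of $\Lambda$ in its direction. With $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$, the \emph{open Hurwitz series} is
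\[
H_{\mathbf t,p}(\tau):=\sum_{\Sigma\text{ of type }\mathbf t}\frac{p(\ell(\Sigma))}{|\operatorname{Aut}\Sigma|}\,q^{\operatorname{area}(\Sigma)}.
\]
Here $p$ is a finite sum of polynomials times characters $e(r\cdot\ell)$ with $r$ rational. Such weights account for boundary insertions, signs, and local systems of finite order.

We call a $q$-series \emph{quantum modular} if it is a linear combination of the entries of a finite vector $f$ of $q$-series with the following property. For each $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c>0$, we have
\begin{equation}\label{eq:qm}
f(\gamma\tau)=W_\gamma(\tau)f(\tau)\qquad(\tau\in\HH),
\end{equation}
where the matrix $W_\gamma$ is holomorphic on the whole cut plane $\C\setminus(-\infty,-d/c]$. This is the vector-valued form of Zagier's notion of a holomorphic quantum modular form (cf.\ \cite{GZ}).

\begin{theorem}\label{thm:hurwitz}
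For every $X$, every type $\mathbf t$, and every weight $p$, the series $H_{\mathbf t,p}$ is quantum modular. More precisely, it lies in the space $\mathcal C_k$ defined below, with $k=2(|Z|-\chi(\Sigma)+1)+\deg p$.
\end{theorem}

A \emph{cone theta series} is a series
\begin{equation}\label{eq:cone}
\sum_{x\in C\cap\Z^n}p(x)\,q^{Q(x)},
\end{equation}
where $n\ge0$, the nonempty open cone $C\subset\R^n$ is defined by finitely many integral linear forms, $Q$ is a rational quadratic form, and $p$ is a quasipolynomial. The only hypothesis is that for each $T$ there are finitely many $x\in C\cap\Z^n$ with $Q(x)\le T$. The \emph{degree} of \eqref{eq:cone} is $n+\deg p$. It has \emph{size} at most $M$ if $M\ge2$ bounds the coefficients of the linear forms, the numerators and denominators of the coefficients of $Q$, and a period of $p$. Let $\mathcal C_k$ be the complex span of the cone theta series of degree at most $k$. The union of the $\mathcal C_k$ is a ring. It contains false theta functions of every rank, indefinite theta series of rational cones in every signature, and the $q$-analogues of multiple zeta values of \cite{BK}.

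\begin{theorem}\label{thm:cones}
Every element of $\mathcal C_k$ is quantum modular, and the entries of $f$ may be taken in $\mathcal C_k$. The matrices $W_\gamma$ are block triangular, and their diagonal blocks are automorphy factors times Weil representations. For $\tau\mapsto-1/\tau$, the other entries are given by the explicit Mordell integrals of Theorem \ref{thm:S}.
\end{theorem}

Modular forms of given weight and level are determined by a known number of Fourier coefficients \cite{Stu}. The valence formula behind this fact is not available for \eqref{eq:qm}. Nevertheless, the conclusion survives.

\begin{theorem}\label{thm:sturm}
For each $k$ there is an effectively computable constant $C(k)$ with the following property. Let $F$ be a linear combination of any number of cone theta series of degree at most $k$ and size at most $M$. If the coefficient of $q^m$ in $F$ vanishes for all $m\le M^{C(k)}$, then $F=0$.
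\end{theorem}

Hence every polynomial identity among cone theta series, and in particular among open Hurwitz series, follows from a computable number of its terms. The series $\sum_{x>0}q^{Mx^2}$ shows that a power of $M$ is needed.

Theorem \ref{thm:cones} should be compared with two lines of earlier work. Zwegers' completions \cite{Zw} were extended to general signature in \cite{ABMP,Na,WR,FK}, under negativity conditions on the normal vectors of the cone. False theta functions, for which $Q$ is positive definite, were completed in \cite{BKMN}, and the signature $(1,1)$ series which come from Maass forms were treated in \cite{BN,BCN}. The closest work is that of Murakami \cite{Mu}. He uses a Poisson summation formula with signs to prove quantum modularity for all false theta functions, for indefinite theta functions of type $(r-1,1)$, and for Eisenstein series of odd weight. In the positive definite case his formula is of the same kind as ours. Theorem \ref{thm:cones} places no condition on the signature or on the faces, and it allows isotropic rays.

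\begin{remark}
This generality is needed for Theorem \ref{thm:hurwitz}. Convex quadrilaterals give forms of signature $(1,1)$. A quadrilateral with a reflex corner is a union of two triangles of fixed shapes and gives a positive definite form. In higher genus, cylinders of small circumference give isotropic rays. We do not claim that non-holomorphic completions exist in this generality. Also, we count actual covers and make no statement about virtual classes. The exponent $C(k)$ which our proof gives is far too large for practical use.
\end{remark}

The paper is organized as follows. In Section 2 we reduce cone theta series to sums over orthants. Section 3 introduces the Mordell integrals and decomposes a Gaussian integral over an orthant according to its faces. Theorems \ref{thm:cones}, \ref{thm:hurwitz}, and \ref{thm:sturm} are proved in Sections 4, 5, and 6, respectively.

\section{Indefinite theta functions of cones}

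Throughout, $Q(x)=\frac12x^TAx$ and $B(x,y)=x^TAy$. Inequalities between vectors are meant entry by entry, and powers of $\tau$ are principal values. The exponent in $M^{O(1)}$ is effective and depends only on the degree $k$.

\subsection{Convergence}

\begin{lemma}\label{lem:proper}
The finiteness hypothesis in \eqref{eq:cone} holds if and only if $Q(x)\to\infty$ as $x\to\infty$ in $x_0+\overline C$, for one, or equivalently for every, $x_0\in C$.
\end{lemma}

\begin{proof}
The set $C\cap\Z^n$ lies in $sx_0+\overline C$ for small $s>0$, so the condition for one $x_0$ suffices. Conversely, finiteness implies that $Q\ge0$ on $\overline C$, and that the rational cone $\overline C\cap\ker A$ is zero. If $0\ne r\in\overline C$ and $Q(r)=0$, then $B(r,\cdot)$ is a nonzero linear form which is nonnegative on $C$. Thus $B(r,x_0)>0$. By compactness of the unit sphere, $Q(x_0+y)=Q(x_0)+B(x_0,y)+Q(y)$ tends to infinity for $y\in\overline C$.
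\end{proof}

In particular, the hypothesis does not depend on the lattice. It passes to relatively open subcones of $C$, and to quotients by subspaces of $\ker A$.

\subsection{Sums over orthants}\label{ss:orthants}

For $I\subset[n]:=\{1,\dots,n\}$, we always write $J:=[n]\setminus I$. We call $I$ \emph{regular} if the principal submatrix $A_I$ is invertible; the empty set is regular. For regular $I$ and $z\in\C^n$, $x\in\C^J$, put
\begin{gather*}
Q_I^*(z):=\tfrac12z_I^TA_I^{-1}z_I,\qquad z^J:=z_J-A_{JI}A_I^{-1}z_I,\qquad
\omega_I:=\frac{e(\sig(A_I)/8)}{\sqrt{|\det A_I|}},\\
A^J:=A_J-A_{JI}A_I^{-1}A_{IJ},\qquad Q^J(x):=\tfrac12x^TA^Jx.
\end{gather*}
Here $\sig$ is the number of positive minus the number of negative eigenvalues. The entries of $A_I^{-1}\eta_I$ and of $\eta^J$, for all regular $I$, are nonzero linear forms in $\eta\in\R^n$. We call them the \emph{wall forms}, and we call $\eta$ \emph{generic} if none of them vanishes at $\eta$.

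We say that $A$ is \emph{admissible} if it is integral with even diagonal, invertible, and satisfies $Q(x)\ge0$ for $x\ge0$. If $A$ is admissible and $I$ is regular, then $A_I$ is admissible. Let $A$ be admissible with entries bounded by $M$, and let $D:=\max_I|\det A_I|$. Put
\[
w:=(t,t^2,\dots,t^n),\qquad \eps:=A^{-1}w.
\]
We choose $t>0$ with $1/t=M^{O(1)}$ so small that, for each wall form $l$, the number $l(w)$ has the sign of the first nonzero coefficient of $l$ and
\begin{equation}\label{eq:small}
t^{n+1}\le|l(w)|\le\frac1{4D}.
\end{equation}
The nonzero values of $l$ on $\Z^n$ have modulus at least $1/D$, so every point of $w+\Z^n$ is generic. For $\mu\in A^{-1}\Z^n/\Z^n$ and a multi-index $\alpha$, define
\[
\Theta_{A,\mu}(z;\tau):=\sum_{\substack{x\in\mu+\Z^n\\x>\eps}}q^{Q(x)}e(z\cdot x),\qquad
\Theta^\alpha_{A,\mu}(\tau):=\sum_{\substack{x\in\mu+\Z^n\\x>\eps}}x^\alpha q^{Q(x)}.
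\]
The condition $x_i>\eps_i$ means $x_i>0$ if the first nonzero entry in row $i$ of $A^{-1}$ is positive, and $x_i\ge0$ otherwise. Thus the series do not depend on $t$, and $\Theta_{A_I,\nu}$ is the sum over $x>A_I^{-1}w_I$. For $y\ge0$ we have
\begin{equation}\label{eq:growth}
Q(\eps+y)\ge Q(\eps)+w\cdot y.
\end{equation}
Hence $\Theta_{A,\mu}$ converges absolutely near $\{0\}\times\HH$, and the coefficient of $q^m$ in $\Theta^\alpha_{A,\mu}$ is at most $M^{O(1)}(1+m)^{n+|\alpha|}$. We call $\Theta^\alpha_{A,\mu}$ a \emph{basic series} of degree $n+|\alpha|$ and \emph{weight} $\frac n2+|\alpha|$. For $n=0$ it is the constant $1$. Splitting the orthant into open faces and using Lemma \ref{lem:proper} and \eqref{eq:growth}, we see that it lies in $\mathcal C_{n+|\alpha|}$.

\begin{lemma}\label{lem:reduce}
A cone theta series of degree at most $k$ and size at most $M$ is a linear combination of basic series of degree at most $k$, whose matrices have entries bounded by $M^{O(1)}$.
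\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. We may make rational changes of coordinates and enlarge the lattice, multiplying $p$ by the indicator function of the old lattice. By Cramer's rule, each operation below replaces the size $M$ by $M^{O(1)}$.

Suppose first that $A$ is singular, and choose coordinates in which the last basis vector $v$ lies in $\ker A$. Since $\pm v\notin\overline C$, the fibers of $C\to\R^n/\R v$ are bounded intervals. Their endpoints are a maximum and a minimum of rational linear forms. Cut the image of $C$ into relatively open cones on which both endpoints are linear. On each of these, the sum of $p$ over the fiber is a quasipolynomial of degree at most $\deg p+1$. We obtain cone theta series of smaller dimension and of degree at most $k$.

If $A$ is invertible, cut $C$ along the coordinate hyperplanes and triangulate without adding rays. This partitions $C$ into relatively open simplicial cones. By induction it suffices to treat those of dimension $n$. Scale the generators $v_i$ of such a cone so that they are periods of $p$, and so that $Q(v_i)\in\Z$ and $B(v_i,\Z^n)\subset\Z$. In this basis $A$ is admissible, and the sum runs over the points $x>0$ of certain cosets $\mu+\Z^n$ with $A\mu\in\Z^n$, with polynomial weights. It differs from a combination of basic series by sums over proper faces, to which induction applies.
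\end{proof}

\section{Generalized Mordell integrals}

\subsection{Definitions and basic properties}

Let $A$ be admissible, $I$ regular, $\mu\in A^{-1}\Z^n$, and $\nu\in A_I^{-1}\Z^I$. Let $\delta\in\Q^J$ be the unique vector with
\[
\delta\equiv A_{JI}\nu\pmod{\Z^J},\qquad \delta+w^J\in(0,1)^J.
\]
It depends only on $\nu$ modulo $\Z^I$. For $\tau\in\C':=\C\setminus(-\infty,0]$, choose $0<s\le1$ with $s|\tau|<2$, and define
\begin{equation}\label{eq:h}
h_{I,\nu,\mu}(z;\tau):=\int_{s\eps_J+i\tau^{-1/2}\R^J}
\frac{e\big(\tau Q^J(x)+z^J\cdot x+\delta\cdot(x-\mu_J)\big)}{\prod_{j\in J}\big(1-e(x_j-\mu_j)\big)}\,dx.
\end{equation}
For $J=\emptyset$ this equals $1$. On this contour the quadratic part of the exponent is purely oscillatory, so convergence does not depend on the signature of $Q^J$.

\begin{lemma}\label{lem:h}
The function $h_{I,\nu,\mu}$ is holomorphic near $\{0\}\times\C'$ and does not depend on $s$. For $0<|\tau|\le1$, $|\arg\tau|\le\frac{4\pi}5$, and $n+|\alpha|\le k$, we have
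\[
\big|\partial_z^\alpha h_{I,\nu,\mu}(0;\tau)\big|\le M^{O(1)}|\tau|^{-|J|-|\alpha|}.
\]
\end{lemma}

\begin{proof}
Write $x=s\eps_J+ir/\sqrt\tau$ and $y=\im x$. Since $A^J\eps_J=w^J$, we have
\[
\tau Q^J(x)=\tau Q^J(s\eps_J)+is\sqrt\tau\,w^J\cdot r-Q^J(r).
\]
As $\re\sqrt\tau=|\tau|\re(1/\sqrt\tau)$, the last two terms have imaginary part $s|\tau|w^J\cdot y$. The variable $x_j-\mu_j$ runs along a non-horizontal line, which crosses $\R$ outside $\Z$ by \eqref{eq:small}. Thus $|1-e(x_j-\mu_j)|\gg\max(1,e^{-2\pi y_j})$, and for $z=0$ the integrand is
\[
\ll\prod_{j\in J}e^{-2\pi(\delta_j+s|\tau|w^J_j)y_j}\min\big(1,e^{2\pi y_j}\big).
\]
By \eqref{eq:small}, the number $\delta_j+s|\tau|w_j^J$ lies in $(0,1)$, at distance at least $s|\tau|t^{n+1}$ from both endpoints. So the integrand is $\ll\exp(-2\pi s|\tau|t^{n+1}\sum_j|y_j|)$, locally uniformly in $\tau$ and $s$. This gives holomorphy. The derivative with respect to $s$ is the integral of a total derivative, and hence vanishes. In the stated range we take $s=1$. The lines then make an angle of at least $\pi/10$ with $\R$, and $|\eps_j|\ge t^{n+1}$, so the implied constants are $M^{O(1)}$. Since $|x|\ll1+|y|$, the bound follows by integration.
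\end{proof}

\subsection{Gaussian integrals over an orthant}

In the next statements, an integral from $0$ to $i\sgn(\eta^J)\infty$ is taken over the product of the oriented rays from $0$ to $i\sgn(\eta^J_j)\infty$, for $j\in J$.

\begin{proposition}\label{prop:gauss}
Let $A$ be any real symmetric matrix. If $\im\zeta>0$ and $\eta:=\re\zeta$ is generic, then
\begin{equation}\label{eq:gauss}
\int_{x>0}e\big(Q(x)+\zeta\cdot x\big)dx
=\sum_{\substack{I\text{ regular}\\A_I^{-1}\eta_I<0}}\omega_I\,e\big(-Q_I^*(\zeta)\big)
\int_0^{i\sgn(\eta^J)\infty}e\big(Q^J(x)+\zeta^J\cdot x\big)dx.
\end{equation}
\end{proposition}

\begin{proof}
All integrals converge absolutely. We use induction on $n$, the case $n=0$ being trivial. Fix a connected component $\mathcal K$ of the set of generic vectors. The difference $\Delta(\zeta)$ of the two sides is holomorphic on the convex set given by $\re\zeta\in\mathcal K$ and $\im\zeta>0$. Put
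\[
\mathcal D_j:=\sum_lA_{jl}\frac{\partial}{\partial\zeta_l}+2\pi i\zeta_j.
\]
On the integrand on the left, $\mathcal D_j$ acts as $\partial/\partial x_j$. It therefore sends the left side to minus the left side for the matrix $A_{[n]\setminus\{j\}}$.

The total exponent $-Q_I^*(\zeta)+Q^J(x_J)+\zeta^J\cdot x_J$ on the right is the critical value of $Q(x)+\zeta\cdot x$ as a function of $x_I$. By the chain rule, $\mathcal D_j$ annihilates its exponential if $j\in I$, and acts as $\partial/\partial x_j$ if $j\in J$. Hence $\mathcal D_j$ also sends the right side to minus the right side for $A_{[n]\setminus\{j\}}$. By induction, $\mathcal D_j\Delta=0$ for all $j$.

If $Av=0$ with $v\ne0$, this gives $(v\cdot\zeta)\Delta=0$, and we are done. Otherwise it gives $\Delta=c\,e(-Q^*_{[n]}(\zeta))$ with a constant $c$. To compute $c$, let $y$ vary in a small closed ball with $-Ay\in\mathcal K$. Put $\zeta=-\lambda Ay+i\mathbf 1/\lambda$, where $\mathbf 1=(1,\dots,1)$, and let $\lambda\to\infty$. After multiplication by $e(\lambda^2Q(y))$, the function $\Delta$ tends to $c\,e^{-2\pi\mathbf 1\cdot y}$. The left side of \eqref{eq:gauss} becomes
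\[
\lambda^n\int_{\R^n}e\big(\lambda^2Q(x-y)\big)\psi(x)dx,\qquad \psi(x):=1_{x>0}\,e^{-2\pi\mathbf 1\cdot x}.
\]
This convolution has Fourier multiplier $\omega_{[n]}e(-Q^*_{[n]}(\xi)/\lambda^2)$, so it tends to $\omega_{[n]}\psi(y)$ in $L^2$. On the right, the factors $e(-Q_I^*(\zeta))$ stay bounded, and the terms with $J\ne\emptyset$ are $O(\lambda^{-|J|})$. The term $I=[n]$ is present exactly if $y>0$, so it also tends to $\omega_{[n]}\psi(y)$. Thus $c=0$.
\end{proof}

\begin{corollary}\label{cor:gauss}
Let $A$ be admissible, let $\tau\in\HH$ with $|\tau|=1$, and let $\xi\in\R^n$ be such that $\eta:=w+\xi$ is generic. Then
\[
\int_{x>\eps}e\big(\tau Q(x)+\xi\cdot x\big)dx
=\sum_{\substack{I\text{ regular}\\A_I^{-1}\eta_I<0}}\frac{\omega_I}{\tau^{|I|/2}}\,e\Big(-\frac{Q_I^*(\xi)}\tau\Big)
\int_{\eps_J}^{\eps_J+i\tau^{-1/2}\sgn(\eta^J)\infty}\!e\big(\tau Q^J(x)+\xi^J\cdot x\big)dx.
\]
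\end{corollary}

\begin{proof}
Taking the critical value in $x_I$ commutes with the translation $x\mapsto x+\eps$. Put $\beta=\sqrt\tau$ and $\zeta=(\tau w+\xi)/\beta$. Then $\re\zeta=(\re\beta)\eta$ and $\im(\beta\zeta)>0$. We must show that
\[
G_\beta(\zeta):=\beta^n\int_{x>0}e\big(\beta^2Q(x)+\beta\zeta\cdot x\big)dx
\]
equals the right side of \eqref{eq:gauss}. Both are holomorphic on the convex set given by $\re\zeta\in\mathcal K$ and $\im(\beta\zeta)>0$, where $\mathcal K$ is the component containing $\eta$. This set contains $\eta+iT\mathbf 1$ for large $T$, so we may also assume that $\im\zeta>0$. Then $G_{\beta'}(\zeta)$ is continuous for $0\le\arg\beta'\le\arg\beta$, holomorphic in the interior, and constant for $\beta'>0$. Thus $G_\beta(\zeta)=G_1(\zeta)$, and Proposition \ref{prop:gauss} applies.
\end{proof}

\section{The modular transformation and the proof of Theorem \ref{thm:cones}}

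The following formula has one term for each face on which $Q$ is nondegenerate, with a coefficient that depends on the transverse cone. In this respect it resembles the local Euler--Maclaurin formula of Berline and Vergne \cite{BV}. We regard vectors in $\R^I$ as vectors in $\R^n$ by adding zeros.

\begin{theorem}\label{thm:S}
For admissible $A$ we have, near $\{0\}\times\HH$,
\[
\Theta_{A,\mu}(z;\tau)=\sum_{I\text{ regular}}\frac{\omega_I}{\tau^{|I|/2}}\,e\Big(-\frac{Q_I^*(z)}\tau\Big)
\sum_{\nu\in A_I^{-1}\Z^I/\Z^I}e\big(B(\nu,\mu)\big)\,h_{I,\nu,\mu}(z;\tau)\,
\Theta_{A_I,\nu}\Big(\frac{z_I}\tau;-\frac1\tau\Big).
\]
\end{theorem}

\begin{proof}
By analytic continuation we may assume that $|\tau|=1$ and that $z$ is real. We take $z$ so small that $|l(z)|<\frac12|l(w)|$ for all wall forms $l$. The function $1_{x>\eps}\,e(\tau Q(x)+z\cdot x)$ decays exponentially by \eqref{eq:growth}. Its periodization is bounded, and it is continuous at $\mu$ because no $\mu_j-\eps_j$ is an integer. Abel summation of its Fourier series gives
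\[
\Theta_{A,\mu}(z;\tau)=\lim_{\rho\to1^-}\sum_{m\in\Z^n}\rho^{|m_1|+\dots+|m_n|}e(m\cdot\mu)\int_{x>\eps}e\big(\tau Q(x)+(z-m)\cdot x\big)dx.
\]
Insert Corollary \ref{cor:gauss} with $\xi=z-m$, and consider the terms belonging to one set $I$. With $y:=A_I^{-1}m_I$, the condition $A_I^{-1}\eta_I<0$ reads $y>A_I^{-1}w_I$, and
\begin{equation}\label{eq:dual}
-Q_I^*(z-m)=-Q_I^*(z)+z_I\cdot y-Q(y),\qquad \xi^J=z^J+A_{JI}y-m_J.
\end{equation}
The factors $e(-Q_I^*(z-m)/\tau)$ are absolutely summable over these $y$. The integrals over $x\in\C^J$ are bounded uniformly in $m$, since the $|\eta_j^J|$ are bounded below. So for $\rho<1$ we may sum over $m_J$ first, under the integral.

Write $A_{JI}y=r+\delta$, with $r\in\Z^J$ and $\delta$ as in \eqref{eq:h} for $\nu=y$. The variable $x_j$ runs along the upper ray if $m_j\le r_j$, and along the lower ray if $m_j>r_j$. With $X_j:=e(x_j-\mu_j)$, we have on these two rays, respectively,
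\[
\sum_{m_j\le r_j}X_j^{-m_j}=\frac{X_j^{-r_j}}{1-X_j},\qquad
\sum_{m_j>r_j}X_j^{-m_j}=-\frac{X_j^{-r_j}}{1-X_j}.
\]
The sequence $\rho^{|m_j|}$ has total variation at most $2$. By partial summation, the sums with this factor inserted are $O(|X_j^{-r_j}/(1-X_j)|)$, uniformly in $\rho$ and $r_j$. The integrand is thus dominated by a multiple of that of \eqref{eq:h}, and only finitely many $\delta$ occur. Hence we may let $\rho\to1$ termwise. The minus sign reverses the lower ray, so that the two rays join to a line. Finally,
\[
m_I\cdot\mu_I+(A_{JI}y)\cdot x-r\cdot(x-\mu_J)=B(y,\mu)+\delta\cdot(x-\mu_J).
\]
So the sum over $m_J$ yields $e(B(y,\mu))h_{I,y,\mu}(z;\tau)$. This depends only on $y$ modulo $\Z^I$, because $A\mu\in\Z^n$. By \eqref{eq:dual}, the remaining sum over $y$ gives the claim.
\end{proof}

\begin{remark}
For $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, only $\emptyset$ and $\{1,2\}$ are regular. We recover the continuation to $\C'$ of the period function of $\sum_{a,b\ge1}q^{ab}$ (see \cite{BC}). The theorem also applies to the coefficient $c_Z$ of the potential of $\mathbb P^1_{2,3,6}$. In the notation of \cite[Section 4]{BKR}, the variables $x=(n+\frac32,a+\frac12,b+\frac12,c+\frac12)$ make all summation conditions homogeneous. They show that $q^{3/8}c_Z\in\mathcal C_5$, with $Q(x)=\frac12(x_1^2-x_2^2-x_3^2-x_4^2)$.
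\end{remark}

Let $\cS_A$ and $\cT_A$ be the generators of the Weil representation of $A^{-1}\Z^n/\Z^n$, that is,
\[
\cS_A:=\overline{\omega_{[n]}}\,\big(e(-B(\mu,\nu))\big)_{\mu,\nu},\qquad \cT_A:=\operatorname{diag}\big(e(Q(\mu))\big)_\mu.
\]
Write $\Theta_A^\alpha:=(\Theta^\alpha_{A,\mu})_\mu$ and $\Omega:=\{\tau:|\tau|\ge1,\ |\arg\tau|\le\frac{4\pi}5\}$.

\begin{corollary}\label{cor:S}
Let $A$ be admissible with entries bounded by $M$, and let $n+|\alpha|\le k$. Then $\Theta_A^\alpha(\tau+1)=\cT_A\Theta_A^\alpha(\tau)$ and
\[
\Theta_A^\alpha(-1/\tau)=\tau^{\frac n2+|\alpha|}\cS_A\Theta_A^\alpha(\tau)+K_A^\alpha(\tau)u(\tau).
\]
Here $u$ is the vector of the basic series $\Theta^{\alpha'}_{A_I,\nu}$ of smaller weight with $|\alpha'|\le|\alpha|$. The matrix $K_A^\alpha$ is holomorphic on $\C'$ and is bounded by $M^{O(1)}|\tau|^k$ on $\Omega$.
\end{corollary}

\begin{proof}
Apply $(2\pi i)^{-|\alpha|}\partial_z^\alpha$ to Theorem \ref{thm:S} at $z=0$. The weight drops unless $I=[n]$ and all derivatives fall on the theta series. By Lemma \ref{lem:h}, all coefficients are at most $M^{O(1)}|\tau|^{-k}$ when $1/\overline\tau\in\Omega$. Now replace $\tau$ by $1/\overline\tau$ and take complex conjugates, using that $\overline{F(\tau)}=F(-\overline\tau)$ for a $q$-series $F$ with real coefficients.
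\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
By Lemma \ref{lem:reduce}, we may take for $f$ the vector of all basic series of degree at most $k$ whose matrices have entries below a suitable bound. Order it by weight. Corollary \ref{cor:S} gives the claim for $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts by a constant matrix. For general $\gamma$ we use induction on $c$. Write $\gamma=T^rS\gamma'$ with $\gamma'=\left(\begin{smallmatrix}c&d\\c'&d'\end{smallmatrix}\right)$ and $0\le c'<c$, and put
\[
W_\gamma(\tau):=W_T^r\,W_S(\gamma'\tau)\,W_{\gamma'}(\tau).
\]
This is holomorphic on $\C\setminus\R$. If $\tau$ is real and $c\tau+d>0$, then $c(c'\tau+d')=c'(c\tau+d)+1>0$, and therefore $\gamma'\tau>0$. So $W_\gamma$ is holomorphic at such $\tau$ as well.
\end{proof}

\section{Bordered covers and the proof of Theorem \ref{thm:hurwitz}}

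The idea of counting flat surfaces as lattice points, with the area as a quadratic form, goes back to Thurston \cite{Th} and Zorich \cite{Zo}. To handle boundaries and all groups $G$ at once, we cut $\Sigma$ along a sequential version of the motorcycle graph of \cite{EGKT}.

Fix the type $\mathbf t$. Choose a finite set $\mathcal V$ of primitive vectors of $\Lambda$ which spans $\C$ over $\R$, is stable under $G$ and $-1$, and contains the directions of the boundary geodesics. It makes sense to say that a tangent vector to $\Sigma\setminus Z$ has direction in $\mathcal V$. Consider the lines in $\C$ with direction in $\mathcal V$ which pass through a point lying over the image of a marked point. Modulo $\Lambda$ there are finitely many of them. Hence their transversal intersection points lie in $\frac1N\Lambda$, for some $N$ depending only on $\mathbf t$ and $\mathcal V$.

A \emph{germ} is the germ of a geodesic which leaves a marked point with direction in $\mathcal V$. The number of germs at each marked point is determined by $\mathbf t$, and consecutive germs make an angle less than $\pi$. A \emph{framing} is a choice of one germ at each interior marked point. It orders all germs, first by the label of their point and then counterclockwise. A framed cover has no nontrivial automorphisms, since an isometry which fixes a germ and the orientation is the identity.

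Given a framed cover, start with the graph $\partial\Sigma\cup Z$ and go through the germs in order. If a germ does not yet lie in the graph, extend it until it first meets the graph or itself, and add the resulting \emph{ray} to the graph. Each ray stops, because it runs in the preimage of finitely many closed geodesics, which is a finite graph. Call the final graph $\Gamma$. Its vertices are the marked points and the endpoints of the rays.

\begin{lemma}\label{lem:faces}
Every unmarked vertex of $\Gamma$ is the endpoint of a ray which meets the interior of a ray or boundary arc transversally. Every component of $\Sigma\setminus\Gamma$ is the interior of a convex polygon.
\end{lemma}

\begin{proof}
By induction, at each stage every unmarked point of the graph is an interior point of a ray or boundary arc. A new ray which arrived tangentially at such a point, or at one of its own points, would have stopped earlier. This proves the first claim.

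It follows that the completion $F$ of a component has angles at most $\pi$ at unmarked vertices. Its angles at marked points are less than $\pi$. Every boundary circle of $F$ has a corner, since an edge can be followed straight back to a marked point. By the Gauss--Bonnet theorem, $\chi(F)>0$. So $F$ is a flat disc with locally convex boundary and total turning $2\pi$, that is, a convex polygon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
The map from each face to $X$ has $|G|$ lifts to $E$; choose one for each face. The \emph{scheme} of a framed cover with these choices consists of the following data:
\begin{enumerate}[leftmargin=*]
\item the oriented cell decomposition $(\Sigma,\Gamma)$, with its labels and its framing;
\item for each face, the directions in $\mathcal V$ of its sides and the images in $\frac1N\Lambda/\Lambda$ of its vertices;
\item for each interior edge, the element of $G$ which relates the lifts on its two sides.
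\end{enumerate}
The number of rays is bounded in terms of $\mathbf t$, so only finitely many schemes occur. The number of framings depends only on $\mathbf t$, and the number of lifts only on the scheme. Hence $H_{\mathbf t,p}$ is a rational linear combination of the sums of $p(\ell(\Sigma))q^{\operatorname{area}(\Sigma)}$ over the covers with a given scheme.

Fix a scheme which occurs. A cover with this scheme is determined by the numbers $x_e>0$ such that an edge $e$ with direction $v_e\in\mathcal V$ develops to the vector $x_ev_e$. They satisfy
\begin{equation}\label{eq:close}
\sum_{e\subset\partial F}x_ev_e=0\qquad\text{for each face }F,
\end{equation}
where the directions are taken with respect to the lift and the orientation of $F$. Moreover, $x_ev_e$ is congruent modulo $\Lambda$ to the difference of the prescribed images of the endpoints of $e$. Since $v_e$ is primitive, this says that $x_e\in c_e+\Z$ for a fixed $c_e\in\frac1N\Z$.

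Conversely, take any positive solution of these equations and congruences. It defines convex polygons with the prescribed angles, together with maps to $E$. These glue to a flat surface with a map to $X$, because the two sides of an interior edge have the same image in $X$. The angles at all vertices, and the starting points and directions of the boundary arcs, are those of the scheme. So we obtain a cover of type $\mathbf t$. On this cover, each ray follows the same straight chain of edges as before and stops at the same vertex. Hence the cover has the given scheme.

Let $V$ be the real vector space defined by \eqref{eq:close}, and let $C\subset V$ be the cone on which all $x_e$ are positive. The area is a rational quadratic form on $V$, since $\det(v,v')\in\Z$ for $v,v'\in\Lambda$. If all $x_e$ are at least $\sigma>0$, then a face adjacent to $e$ contains a triangle of area at least $\sigma x_e/2$. By Lemma \ref{lem:proper}, the finiteness hypothesis holds. The vector $\ell(\Sigma)$ is linear in $x$, and the congruences can be included in the quasipolynomial. Thus our sum is a cone theta series of degree at most $\dim V+\deg p$. Its size is effectively bounded in terms of $X$, $\mathbf t$, and $p$.

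It remains to bound $\dim V$. Consider the cellular cochain complex $C^0\to C^1\to C^2$ of $(\Sigma,Z)$ with coefficients in the flat tangent bundle. It has one copy of $\C$ for each unmarked vertex, each edge, and each face. We have $H^0=0$ and $\dim H^2\le1$, so $\dim_\C H^1\le|Z|-\chi(\Sigma)+1$. Each $x\in V$ defines the cocycle $e\mapsto x_ev_e$. Suppose that this is the coboundary of a cochain $y$. Following a ray or boundary arc from its marked starting point, we see that $y$ is parallel to it at each of its vertices. By Lemma \ref{lem:faces}, the value of $y$ at an unmarked vertex is parallel to two different directions, and so it vanishes. Hence $V$ embeds in $H^1$, and $\dim_\R V\le2(|Z|-\chi(\Sigma)+1)$. Theorem \ref{thm:cones} completes the proof.
\end{proof}

\section{A Sturm bound and the proof of Theorem \ref{thm:sturm}}

We show that if a series vanishes to high order, then its error to modularity is extremely small. Siegel's maximum argument for the finite dimensionality of spaces of modular forms then bounds its leading coefficient, and this bound contradicts integrality.

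\subsection{Separation of frequencies}

\begin{lemma}\label{lem:sep}
Let $m$ run through a set of nonnegative numbers with mutual distances at least $\sigma$. Let $\kappa_m$ be holomorphic and bounded by $k_m$ on the disc $|\tau-\tau_0|<R$, where $\im\tau_0=Y>0$ and $\sum_mk_me^{-2\pi mY}<\infty$. Suppose that $F(\tau):=\sum_m\kappa_m(\tau)q^m$ is bounded by $\epsilon$ on $\tau_0+[-\frac R2,\frac R2]$. Then, for each $m$,
\[
|\kappa_m(\tau_0)|\,e^{-2\pi mY}\le\sigma R\epsilon+2e^{-\sigma R/2}\sum_{m'}k_{m'}e^{-2\pi m'Y}.
\]
\end{lemma}

\begin{proof}
The integral
\[
\int_{-R/2}^{R/2}F(\tau_0+x)\,e(-mx)\,e^{-\pi\sigma x^2/R}\,\frac{e(\sigma x/2)-e(-\sigma x/2)}{2\pi ix}\,dx
\]
has modulus at most $\sigma R\epsilon$. Integrate termwise, and indent the path below $0$. The term $m'$ is $e(m'\tau_0)$ times the difference of the two integrals
\[
\int\kappa_{m'}(\tau_0+x)\,e(\xi x)\,e^{-\pi\sigma x^2/R}\frac{dx}{2\pi ix},\qquad \xi=m'-m\pm\frac\sigma2.
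\]
Here $|\xi|\ge\sigma/2$. Replace the path by the other three sides of the rectangle of height $R/4$, above the segment if $\xi>0$ and below it if $\xi<0$. On the new path $|e(\xi x)e^{-\pi\sigma x^2/R}|\le e^{-3\pi\sigma R/16}\le e^{-\sigma R/2}$, and $\int|dx/2\pi x|\le1$. We pick up the residue $\kappa_{m'}(\tau_0)$ exactly if $\xi>0$. In the difference, a residue survives only for $m'=m$.
\end{proof}

\subsection{The inductive setup}

By Lemma \ref{lem:reduce}, it suffices to prove Theorem \ref{thm:sturm} for the basic series of degree at most $k$ whose matrices have entries bounded by $M$. There are $M^{O(1)}$ of them. Their exponents are nonnegative rational numbers with denominators $M^{O(1)}$. We multiply $\Theta_A^\alpha$ by $(\det A)^{|\alpha|}$ to make its coefficients integral.

We prove the theorem for combinations of the series of weight at most $j/2$, by induction on $j\le2k$. For $j=0$ only constants occur. Let $j\ge1$, and let $\varphi_0$ be the vector of all series of weight $j/2$. Let $u=\sum b(m)q^m$ be a vector of series of smaller weight which form a basis of the span of all such series. By induction there is a set $\mathcal M$ of exponents, bounded by $M^{O(1)}$, for which $(b(m))_{m\in\mathcal M}$ is an invertible matrix. Multiply $\varphi_0$ by its determinant and subtract integral combinations of the entries of $u$, so as to obtain a vector
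\[
\varphi=\sum_ma(m)q^m\qquad\text{with}\qquad a(m)=0\quad(m\in\mathcal M).
\]
Let $\cS$ and $\cT$ be the direct sums of the unitary matrices $\cS_A$ and $\cT_A$ over the blocks of $\varphi_0$. The entries of $\varphi(\tau+1)-\cT\varphi(\tau)$ lie in the span of $u$ and have no terms with $m\in\mathcal M$, so they vanish. With Corollary \ref{cor:S} we obtain
\begin{equation}\label{eq:phi}
\varphi(\tau+1)=\cT\varphi(\tau),\qquad \varphi(-1/\tau)=\tau^{j/2}\cS\varphi(\tau)+K(\tau)u(\tau),
\end{equation}
where $K$ is holomorphic on $\C'$. By Cramer's rule there is a number $P=M^{O(1)}$, which we may take large in terms of $k$, with the following properties.
\begin{enumerate}[leftmargin=*]
\item The lengths of $\varphi$ and $u$ and the elements of $\mathcal M$ are at most $P$. Distinct exponents differ by at least $1/P$.
\item The vectors $a(m)$ and $b(m)$ are integral, of norm at most $e^P(1+m)^k$. The inverse of $(b(m))_{m\in\mathcal M}$ has norm at most $e^P$.
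\item We have $\|K(\tau)\|\le e^P|\tau|^k$ on $\Omega$.
\item The product $\mathfrak d$ of the numbers $|\det A|$ over all blocks is at most $e^P$.
\end{enumerate}
Below, a number is called \emph{large} if it exceeds a suitable power of $P$, with an effective exponent depending only on $k$.

Let $\cG$ be the group generated by $\cS$, $\cT$, and $-1$, and let $N$ be a common multiple of $8$ and of all the numbers $2\det A$. We use two classical facts (see \cite{Str}). First, Milgram's formula states that $g_A:=\sum_\mu e(Q(\mu))$ equals $\sqrt{|\det A|}\,e(\sig(A)/8)$. Second, each element of the metaplectic group lying over $\Gamma(N)$ acts in the Weil representation by a sign, which depends on $A$ only through the parity of $\sig(A)$. In all our blocks, $\sig(A)\equiv j\pmod2$. The Galois symmetry in the next lemma is also well known (cf.\ \cite{CG}).

\begin{lemma}\label{lem:weil}
\leavevmode
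\begin{enumerate}[leftmargin=*]
\item Every element of $\cG$ has the form $\pm\cT^{r_0}\cS\cT^{r_1}\cS\cT^{r_2}\cS\cT^{r_3}$.
\item The group $\cG$ is stable under Galois conjugation.
\item If $\lambda$ is an integral row vector and $|\lambda Ua(m)|<e^{-3P}$ for all $U\in\cG$, then $\lambda Ua(m)=0$ for all $U\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\cG/\{\pm1\}$ is a quotient of $\SL_2(\Z/N\Z)$. For $\gamma$ in the latter group there is an $r_0$ such that the lower left entry $c$ of $S^{-1}T^{-r_0}\gamma$ is a unit. Every matrix with this lower left entry has the form $T^{r_1}ST^cST^{r_3}$.

(2) Let $\sigma$ send $e(1/N)$ to $e(r/N)$, and let $rr'\equiv1\pmod N$. We have $\cS_A=g_A^{-1}(e(-B(\mu,\nu)))$. Completing the square gives
\[
\cT_A^r\cS_A\cT_A^{r'}\cS_A\cT_A^r=\frac{\sigma(g_A^2)}{g_A^2}\,\sigma(\cS_A)=\Big(\frac{\sigma(i)}i\Big)^j\sigma(\cS_A).
\]
The sign is the same for all blocks, and $\sigma(\cT)=\cT^r$.

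(3) By (1), the numbers $\mathfrak d^3\lambda Ua(m)$ are algebraic integers. By (2), all their conjugates have modulus less than $1$.
\end{proof}

\subsection{Small linear combinations}

We call a complex row vector $\lambda$ \emph{$L$-small} if $|\lambda|\le1$ and $|\lambda a(m)|\le e^{-L}$ for all $m<L$. Since $\cT a(m)=e(m)a(m)$, the vector $\lambda\cT$ is then $L$-small as well.

\begin{proposition}\label{prop:small}
If $L$ is large and $\lambda$ is $L$-small, then the following hold.
\begin{enumerate}[leftmargin=*]
\item The vector $\lambda\cS$ is $L^{0.01}$-small.
\item We have $|\lambda K(\tau)|\le\exp(-L^{0.01})$ for $0\le\arg\tau\le\frac\pi2$ and $\sqrt2\le|\tau|\le L$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:phi},
\[
\lambda\varphi(-1/\tau)=\sum_m\kappa_m(\tau)q^m,\qquad \kappa_m(\tau):=\tau^{j/2}\lambda\cS a(m)+\lambda K(\tau)b(m).
\]
Put $H=L^{0.45}$ and $Y=L^{0.4}$, and let $\tau_0$ lie on the segment $\mathcal I:=[H,2H]+iY$. On $\tau_0+[-\frac H4,\frac H4]$ we have $\im(-1/\tau)\ge Y/(7H^2)=\frac17L^{-1/2}$. Since $\lambda$ is $L$-small, it follows that $|\lambda\varphi(-1/\tau)|\le\exp(-L^{0.49})$ there. The disc of radius $H/2$ about $\tau_0$ lies in $\Omega$, and on it $|\kappa_m|\le2e^{2P}(4H)^k(1+m)^k$. Lemma \ref{lem:sep}, with $R=H/2$ and $\sigma=1/P$, gives
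\[
|\kappa_m(\tau_0)|\le\exp(-L^{0.44})\qquad(m\le L^{0.01}).
\]
For $m\in\mathcal M$ we have $\kappa_m=\lambda Kb(m)$. Therefore
\begin{equation}\label{eq:segment}
|\lambda K(\tau_0)|\le\exp(-L^{0.43})\qquad(\tau_0\in\mathcal I).
\end{equation}
The last two estimates show that $|\lambda\cS a(m)|\le\exp(-L^{0.42})$ for $m\le L^{0.01}$, which proves (1).

For (2), we may assume that $\lambda K$ is not identically zero. The function
\[
V(\tau):=-\log\big(e^{-P}|\tau|^{-k}|\lambda K(\tau)|\big)
\]
is nonnegative and superharmonic on $\Omega$. By \eqref{eq:segment}, it is at least $L^{0.43}$ on $\mathcal I$. After division by $H$, this segment has length $1$ and lies in a fixed compact subset of the region $\frac12<|\tau|<4$, $|\arg\tau|<\frac{4\pi}5$. The two-constants theorem thus gives $V\gg L^{0.43}$ on the arc $|\tau|=H$, $|\arg\tau|\le\frac{3\pi}4$, with an absolute constant.

In the sector $|\arg\tau|\le\frac{3\pi}4$ we now compare $V$ with the harmonic functions
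\[
H^{-2/3}\re\big(\tau^{2/3}-\tau^{-2/3}\big)\quad(1\le|\tau|\le H),\qquad
H^{2/3}\re\big(\tau^{-2/3}\big)\quad(|\tau|\ge H).
\]
They are at most $1$ on the arc, and they vanish on the rest of the boundary of their regions, including at infinity. By the minimum principle, in the range of (2) we have
\[
V(\tau)\gg L^{0.43}\min\big(H^{-2/3},(H/L)^{2/3}\big)\ge L^{0.06}.
\]
As $L$ is large, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sturm}]
Let $L_0$ be a sufficiently large power of $P$, and put $L_1:=L_0^{10^6}=M^{O(1)}$. Suppose that $\lambda\varphi+\lambda'u$ has no terms with exponent less than $L_1$. The exponents in $\mathcal M$ show that $\lambda'=0$, and we must prove that $\lambda\varphi=0$. By Cramer's rule, the solutions of $\lambda a(m)=0$ $(m<L_1)$ are spanned by nonzero integral vectors with
\begin{equation}\label{eq:height}
|\lambda|\le\exp(P^3\log L_1).
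\end{equation}
So we may assume that $\lambda$ is such a vector. Put $\lambda_1:=\lambda/|\lambda|$.

The vector $\lambda_1$ is $L_1$-small. By Lemma \ref{lem:weil}(1) and three applications of Proposition \ref{prop:small}(1), the vector $\lambda_1U$ is $L_0$-small for every $U\in\cG$. By \eqref{eq:height} and Lemma \ref{lem:weil}(3), it follows that $\lambda Ua(m)=0$ for all $m<L_0$ and all $U$.

Assume that $\lambda\varphi\ne0$, and let $L\ge L_0$ be the least exponent such that $\lambda Ua(L)\ne0$ for some $U\in\cG$. Then every $\lambda_1U$ is $L$-small. With $v=\im\tau$, put
\[
\Psi(\tau):=v^{\frac j4+1}\max_{U\in\cG}|\lambda_1U\varphi(\tau)|.
\]
This function is invariant under $\tau\mapsto\tau+1$. By Lemma \ref{lem:weil}(2), it is also invariant under $\tau\mapsto-\overline\tau$. For $v\ge\frac12$ the Fourier expansion gives $\Psi(\tau)\le e^{-L}$.

Now let $1/L\le v\le\frac12$. By the two symmetries we may assume that $-\frac12\le\re\tau\le0$. Then $\tau':=-1/\tau$ lies in the range of Proposition \ref{prop:small}(2), and $\im\tau'=v|\tau'|^2\ge2v$. Applying \eqref{eq:phi} at $\tau'$, we find
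\[
\Psi(\tau)\le|\tau'|^{-2}\Psi(\tau')+\exp(-L^{0.01})|u(\tau')|\le\tfrac12\Psi(\tau')+\exp\big(-\tfrac12L^{0.01}\big).
\]
The supremum of $\Psi$ on $v\ge1/L$ is finite, and so it is at most $2\exp(-\frac12L^{0.01})$. Computing Fourier coefficients on the line $v=1/L$ and using \eqref{eq:height}, we obtain
\[
|\lambda Ua(L)|\le2e^{2\pi}L^{\frac j4+1}\exp\big(P^3\log L_1-\tfrac12L^{0.01}\big)<e^{-3P}\qquad(U\in\cG).
\]
By Lemma \ref{lem:weil}(3), all these coefficients vanish, contrary to the choice of $L$. This completes the inductive step. Since there are at most $2k$ steps, the final bound is $M^{O(1)}$.
\end{proof}

\end{document}
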